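\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Order $9$ automorphisms of K3 surfaces: a short proof]
{A short proof of the classification of order $9$ automorphisms of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Artebani, Comparin and Vald\'es on
non-symplectic automorphisms of order nine of complex K3 surfaces, including the
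existence of its thirteen cases.
\end{abstract}
\maketitle

\section*{Introduction}
Let $X$ be a complex K3 surface and let $\omega_X$ be a non-zero holomorphic
$2$-form on it. An automorphism of finite order is \emph{symplectic} if it
preserves $\omega_X$, and \emph{non-symplectic} otherwise. It is \emph{purely
non-symplectic} if the identity is its only symplectic power. Non-symplectic
automorphisms of order three were classified in \cite{AS3,Taki3}; see \cite{AST}
for the other primes. For order nine, Taki \cite{Taki9} considered the
automorphisms acting trivially on the N\'eron--Severi lattice, and Artebani,
Comparin and Vald\'es \cite{ACV} settled the general case. Later Brandhorst and
Hofmann \cite{BH} treated all orders by a computer-aided enumeration of lattices
with isometry, finding thirteen deformation classes in order nine.

The purpose of this note is to give a simpler proof of the main result of
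\cite{ACV}, which reads as follows. The notation is fixed in
Section~\ref{prelim}.

\begin{theorem}\label{main}
Let $\sigma$ be a non-symplectic automorphism of order nine of a complex K3
surface $X$, and put $\tau=\sigma^3$.
\begin{enumerate}
\item The automorphism $\tau$ is non-symplectic, so that $\sigma$ is purely
non-symplectic.
\item The fixed loci of $\tau$ and $\sigma$, the dimensions of their eigenspaces
in $H^2(X,\CC)$ and the invariant lattice $L^\tau$ are given by one of the rows
of Table~\ref{tab}.
\end{enumerate}
Conversely, every row of Table~\ref{tab} occurs.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{cccc||ccc}
\multicolumn{4}{c||}{$\tau$}&\multicolumn{3}{c}{$\sigma$}\\ \hline
Case&$(n,k,g)$&$m$&$L^\tau$&Case&$(n_\sigma,k_\sigma,g_\sigma)$&$(r,l)$\\
\hline\hline
A&$(1,1,3)$&9&$U(3)\oplus A_2$&A1&$(6,0,-)$&$(4,0)$\\
&&&&A2&$(3,0,-)$&$(2,1)$\\ \hline
B&$(1,2,4)$&9&$U\oplus A_2$&B&$(6,0,-)$&$(4,0)$\\ \hline
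C&$(4,1,0)$&6&$U(3)\oplus A_2^4$&C&$(3,0,-)$&$(4,3)$\\ \hline
D&$(4,2,1)$&6&$U\oplus A_2^4$&D1&$(7,1,0)$&$(8,1)$\\
&&&&D2&$(3,1,1)$&$(4,3)$\\
&&&&D3&$(6,0,-)$&$(6,2)$\\
&&&&D4&$(3,0,-)$&$(4,3)$\\ \hline
E&$(4,3,2)$&6&$U\oplus E_6\oplus A_2$&E&$(10,1,0)$&$(10,0)$\\ \hline
F&$(4,4,3)$&6&$U\oplus E_8$&F&$(10,1,0)$&$(10,0)$\\ \hline
G&$(7,4,0)$&3&$U\oplus E_6^2\oplus A_2$&G1&$(10,1,0)$&$(12,2)$\\
&&&&G2&$(3,0,-)$&$(6,5)$\\ \hline
H&$(7,5,1)$&3&$U\oplus E_6\oplus E_8$&H&$(14,2,0)$&$(16,0)$
\end{tabular}
\medskip
\caption{The thirteen cases}\label{tab}
\end{table}

As in \cite{ACV}, we start from the classification in order three and from the
Lefschetz formulas. These leave some spurious solutions, and the main task is to
exclude them. In \cite{ACV} this takes several separate geometric arguments,
which involve a double plane, an invariant elliptic fibration with a fiber of
type $II^*$, the actions on fibers of types $I_0^*$ and $I_9^*$, and the
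hyperellipticity of fixed curves.

We replace all of them by two observations. First, once we record the direction
in which $\sigma$ rotates the curves fixed by $\tau$, spurious solutions remain
only in cases B, E, F and H. Second, these are exactly the cases where the
discriminant group of $L^\tau$ has length at most two, and then it has no
isometry of order three. By the Torelli theorem, a non-trivial action of
$\sigma$ on $L^\tau$ would therefore come from a symplectic automorphism of
order three, and a count of eigenvalues rules this out. Extending an isometry by
the identity is a standard technique of Nikulin \cite{Nik1,Nik2}, and lattice
obstructions to the coexistence of symplectic and non-symplectic automorphisms
were studied by Garbagnati and Sarti \cite{GS}. Our contribution is to notice
that one such argument is all that the classification needs. Existence follows
from three examples, which are checked by hand.

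\section{Preliminaries}\label{prelim}

\subsection{Automorphisms of finite order}
Let $f\neq\mathrm{id}$ be an automorphism of finite order of $X$, with
$f^*\omega_X=\lambda\omega_X$, and let $L^f\subset H^2(X,\ZZ)$ be its invariant
lattice. We say that a curve is \emph{fixed} if it is fixed pointwise. Near a
fixed point $p$ the automorphism can be linearized. Thus $df_p$ has the same
order as $f$, its determinant is $\lambda$, and the fixed locus $\Fix(f)$ is a
disjoint union of smooth curves and points. There are no fixed curves if
$\lambda=1$. The topological and the holomorphic Lefschetz formulas
\cite[Theorem 4.6]{AtS} read
\begin{align}
\chi(\Fix(f))&=2+\tr\bigl(f^*|H^2(X,\CC)\bigr),\label{top}\\
1+\lambda^{-1}&=\sum_{p}\frac1{\det(1-df_p)}
+\sum_{Z}(1-g(Z))\frac{1+\lambda}{(1-\lambda)^2},\label{hol}
\end{align}
where $p$ runs over the isolated fixed points and $Z$ over the fixed curves.

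\begin{lemma}[Nikulin \cite{Nik1}]\label{six}
If $f$ is symplectic of order three, then each primitive cube root of unity has
multiplicity $6$ as an eigenvalue of $f^*$ on $H^2(X,\CC)$.
\end{lemma}

\begin{proof}
Each fixed point contributes $1/3$ to \eqref{hol}, so there are six of them. If
$\mu$ is the multiplicity, then \eqref{top} gives $6=2+(22-2\mu)-\mu$.
\end{proof}

We will need two more results.

\begin{theorem}[Torelli theorem \cite{BR}]\label{torelli}
An isometry of $H^2(X,\ZZ)$ which fixes the class of $\omega_X$ and a K\"ahler
class is induced by a unique automorphism of $X$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.2, Tables 1 and 2]{AS3}}]\label{three}
Let $\tau$ be a non-symplectic automorphism of order three of $X$ and write
$\rk L^\tau=22-2m$. Then $\Fix(\tau)$ consists of $n=10-m$ isolated points and
$k$ smooth curves, at most one of which is not rational. Let $g$ be the largest
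genus of these curves. If $3$ divides $m$, then $(n,k,g)$ and $L^\tau$ are as in
one of the cases {\rm A}--{\rm H} in the left half of Table~\ref{tab}.
\end{theorem}

Here $U$ is the hyperbolic plane, $U(3)$ is $U$ with the form multiplied by $3$,
and root lattices are negative definite.

\subsection{Order nine}
From now on $\sigma$ is non-symplectic of order nine and $\tau=\sigma^3$. The two
lemmas below are contained in \cite[\S1]{ACV}, where they are also deduced from
\eqref{hol}. We prove them here with the computations written out.

\begin{lemma}\label{pure}
The automorphism $\tau$ is non-symplectic.
\end{lemma}

\begin{proof}
Otherwise $\sigma^*\omega_X=\eps\omega_X$ for a primitive cube root of unity
$\eps$. At a point $p\in\Fix(\sigma)$ the eigenvalues of $d\tau_p$ are then
$\eps$ and $\eps^2$. Hence those of $d\sigma_p$ are $x$ and $\eps/x=x^2$, for
some $x$ with $x^3=\eps$. So $p$ is isolated, and its contribution to \eqref{hol}
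is
\[
\frac1{(1-x)(1-x^2)}=\frac{(1+x+x^2)(1+x^2+x^4)}{(1-\eps)(1-\eps^2)}
=\frac{x+2x^2+2x^4+x^5}{3}.
\]
Take the trace from the ninth cyclotomic field to $\QQ$. It vanishes on primitive
ninth roots of unity, hence on the right side of \eqref{hol}. But the left side
$1+\eps^{-1}$ has trace $3$.
\end{proof}

We can thus write $\sigma^*\omega_X=\zeta\omega_X$ and
$\tau^*\omega_X=\eps\omega_X$, where $\zeta$ is a primitive ninth root of unity
and $\eps=\zeta^3$. The eigenvalues $1,\eps,\eps^2$ of $\tau^*$ on $H^2(X,\CC)$
have multiplicities $22-2m,m,m$. We denote by $r,l,l$ their multiplicities for
$\sigma^*$. The remaining $2m$ eigenvalues of $\sigma^*$ are the six primitive
ninth roots of unity, each with multiplicity $m/3$. Therefore $\tau$ is in one of
the cases A--H. In particular $n\in\{1,4,7\}$, and
\begin{equation}\label{rank}
r+2l=22-2m=2n+2.
\end{equation}

Let $n_\sigma$ and $k_\sigma$ be the numbers of isolated points and of curves in
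$\Fix(\sigma)$, let $g_\sigma$ be the largest genus of these curves, and let
$\alpha=\sum(1-g(Z))$, summed over them. An isolated fixed point has \emph{type}
$(i,j)$ if the eigenvalues of $d\sigma$ at it are $\zeta^i,\zeta^j$. The possible
types are $(2,8)$, $(3,7)$, $(4,6)$ and $(5,5)$, and $a_{i,j}$ will be the number
of points of type $(i,j)$.

\begin{lemma}\label{lef}
We have $a_{3,7}=2\alpha+1$ and $a_{2,8}+a_{5,5}=3\alpha+1$.
\end{lemma}

\begin{proof}
Multiply \eqref{hol} by $3$. The left side becomes $3+3\eps^2\zeta^2$. On the
right side the coefficients of $a_{2,8},a_{3,7},a_{4,6},a_{5,5},\alpha$ are
\begin{align*}
3/\bigl((1-\zeta^2)(1-\zeta^8)\bigr)&=1-\eps+(\eps^2-\eps)\zeta^2,\\
3/\bigl((1-\zeta^3)(1-\zeta^7)\bigr)&=1+\eps-\eps\zeta-\zeta^2,\\
3/\bigl((1-\zeta^4)(1-\zeta^6)\bigr)&=1+\eps\zeta+\eps^2\zeta^2,\\
3/(1-\zeta^5)^2&=-2-\eps-3\eps\zeta+(2+\eps)\zeta^2,\\
3(1+\zeta)/(1-\zeta)^2&=-4+\eps+3\eps\zeta+(4+5\eps)\zeta^2,
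\end{align*}
as one sees by clearing denominators. Comparing the first three coordinates in
the $\QQ$-basis $1,\eps,\eps\zeta,\zeta,\zeta^2,\eps\zeta^2$ of $\QQ(\zeta)$ gives
\begin{align*}
a_{2,8}+a_{3,7}+a_{4,6}-2a_{5,5}-4\alpha&=3,\\
-a_{2,8}+a_{3,7}-a_{5,5}+\alpha&=0,\\
-a_{3,7}+a_{4,6}-3a_{5,5}+3\alpha&=0.
\end{align*}
Adding the first two equations and subtracting the third, we get
$3a_{3,7}-6\alpha=3$. The second equation then gives $a_{2,8}+a_{5,5}$.
\end{proof}

\section{Proof of the main Theorem}\label{proof}

The automorphism $\sigma$ acts on $\Fix(\tau)$ with order dividing three, and
$\Fix(\sigma)\subset\Fix(\tau)$. Let $\beta$ be the number of rational curves in
$\Fix(\tau)$ which are preserved, but not fixed, by $\sigma$. If $g>0$, let
$\Gamma$ be the curve of genus $g$ in $\Fix(\tau)$; it is preserved by $\sigma$.
Let $u$ and $v$ be the numbers of fixed points of $\sigma|_\Gamma$ at which its
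derivative is $\eps$ and $\eps^2$ respectively. Thus $u=v=0$ if $\sigma$ fixes
$\Gamma$, and we also set $u=v=0$ if $g=0$. Finally, put $d=v-u$.

\begin{proposition}\label{count}
The following equalities hold:
\begin{equation}\label{star}
\beta+u=2\alpha+1,\qquad n_\sigma=7\alpha+3+d,\qquad 3l=2n+1-9\alpha-d.
\tag{$*$}
\end{equation}
Moreover $0\le3\alpha\le n-1$, $\ u+v\le g+2$, $\ 3\mid d$ and $l\le5$.
\end{proposition}

\begin{proof}
The points of types $(2,8)$ and $(5,5)$ are isolated in $\Fix(\tau)$. By
Lemma~\ref{lef} we get $0\le3\alpha+1\le n$, which gives the bounds on the integer
$\alpha$.

The points of types $(3,7)$ and $(4,6)$ are the isolated fixed points of $\sigma$
lying on a curve of $\Fix(\tau)$, and the derivative of $\sigma$ along the curve
is $\eps$ and $\eps^2$ respectively. An automorphism of order three of $\PP^1$ has
exactly one fixed point of each kind. Hence $a_{3,7}=\beta+u$ and
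$a_{4,6}=\beta+v=a_{3,7}+d$, and Lemma~\ref{lef} gives the first two equalities.
By \eqref{top} and \eqref{rank},
\[
n_\sigma+2\alpha=2+r-l=2n+4-3l .
\]
This gives the third equality, and then $3\mid d$ because $n\equiv1\pmod 3$. It
also gives $l\le5$, since $n_\sigma+2\alpha\ge a_{3,7}>0$ and $n\le7$. Finally, if
$u+v>0$, the Riemann--Hurwitz formula for $\Gamma\to\Gamma/\sigma$ yields
$2g-2\ge-6+2(u+v)$.
\end{proof}

\begin{proposition}\label{key}
In cases {\rm B}, {\rm E}, {\rm F} and {\rm H} we have $l=0$.
\end{proposition}

\begin{proof}
Let $S=L^\tau$. In these four cases the discriminant group $S^\vee/S$ is a vector
space over $\mathbb F_3$ of dimension $1,2,0,1$ respectively, with a
non-degenerate symmetric bilinear form. The orthogonal group of such a space has
order $1$, $2$, $4$ or $8$, so $\sigma^*$ acts trivially on $S^\vee/S$.

Let $\phi$ be the isometry of $H^2(X,\QQ)$ which equals $\sigma^*$ on $S$ and the
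identity on $S^\perp$. Then $\phi^3=\mathrm{id}$, and $\eps$ has multiplicity $l$
as an eigenvalue of $\phi$. If $x\in H^2(X,\ZZ)$, its orthogonal projection $s$ to
$S\otimes\QQ$ lies in $S^\vee$, so that
\[
\phi(x)-x=\sigma^*(s)-s\in S.
\]
Thus $\phi$ is an isometry of $H^2(X,\ZZ)$. It fixes
$\omega_X\in S^\perp\otimes\CC$, and it fixes the sum of the $\sigma$-orbit of any
K\"ahler class. By Theorem~\ref{torelli}, $\phi=f^*$ for a symplectic automorphism
$f$ with $f^3=\mathrm{id}$. Since $l\le5$, Lemma~\ref{six} forces $f=\mathrm{id}$,
that is, $l=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) is Lemma~\ref{pure}. For part (2), note that $\alpha$ and $d$ determine
$n_\sigma$, $l$ and $r$ through \eqref{star} and \eqref{rank}. Moreover, unless
$\sigma$ fixes $\Gamma$, its fixed curves are rational and $k_\sigma=\alpha$. So it
is enough to find $(\alpha,d)$ and to decide whether $\Gamma$ is fixed. We use
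Proposition~\ref{count} throughout.

\smallskip\noindent\emph{Case} A.
Here $\alpha=0$, since $n=1$. As $\Gamma$ is the only curve in $\Fix(\tau)$, it is
not fixed by $\sigma$, and $\beta=0$. Hence $u=1$. From $u+v\le5$ and $3\mid d$ we
get $v=4$ (case A1) or $v=1$ (case A2).

\smallskip\noindent\emph{Cases} C \emph{and} G.
Here $g=0$, so $u=d=0$, and $\sigma$ preserves exactly $\alpha+\beta=3\alpha+1$ of
the $k$ curves in $\Fix(\tau)$. For $k=1$ we get $\alpha=0$ (case C). For $k=4$,
either $\alpha=1$ and all four curves are preserved (case G1), or $\alpha=0$ and
only one is (case G2).

\smallskip\noindent\emph{Case} D.
The curves in $\Fix(\tau)$ are the elliptic curve $\Gamma$ and one rational curve.
Thus $\alpha+\beta=1$, so $u=3\alpha$, and $u+v\le3$. If $\alpha=1$, then
$(u,v)=(3,0)$ (case D1). If $\alpha=0$, then $(u,v)=(0,3)$ (case D3) or
$(u,v)=(0,0)$. In the last situation $\sigma$ either fixes $\Gamma$ (case D2) or
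has no fixed point on it (case D4).

\smallskip\noindent\emph{Cases} B, E, F \emph{and} H.
Proposition~\ref{key} gives $d=2n+1-9\alpha$. Together with $3\alpha\le n-1$ and
$d\le g+2$, this leaves only
\[
(\alpha,d)=(0,3)\ \text{ in B},\qquad (1,0)\ \text{ in E and F},\qquad
(2,-3)\ \text{ in H}.
\]
In B and H the curve $\Gamma$ is not fixed, because $d\ne0$. In E and F the
equality $\alpha=1$ shows that $\sigma$ fixes a rational curve. Hence
$\beta\le k-2\le2$ and $u=3-\beta>0$, so again $\Gamma$ is not fixed.

\smallskip
This proves (2). The next section realizes all the rows.
\end{proof}

\section{Examples}

In this section $\zeta$ is any primitive ninth root of unity and $\eps=\zeta^3$.
In each example $\tau=\sigma^3$ has order three and fixes a curve. So $\sigma$ is
non-symplectic of order nine, Section~\ref{proof} applies, and we only need enough
information to single out a row of Table~\ref{tab}.

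Recall that birational self-maps of a K3 surface are automorphisms. Recall also
from \cite{Mir} that $y^2=x^3+p(t)$ defines an elliptic K3 surface, with $2$-form
$dx\wedge dt/y$, whenever $7\le\deg p\le12$ and the roots of $p$ have multiplicity
at most five. If $\deg p=7$, its fiber at infinity is of type $II^*$. We write $O$
for the zero section and $T_P$ for the translation by a section $P$.

\begin{example}[Cases A1, A2 and C]\label{ex1}
Let $Q(x,y,z)=0$ be an irreducible plane quartic with at most nodes, and let
$\ell(x,y,z)=0$ be a line meeting it in four distinct points. By the Jacobian
criterion, the surface
\[
\{\ell(x,y,z)\,w^3=Q(x,y,z)\}\subset\PP^3
\]
is singular only at the nodes of its section $w=0$, where it has local equation
$\xi\eta=w^3$. Blowing up these points we obtain a K3 surface. If $\gamma$ is a
linear map of order three with $Q\circ\gamma=Q$ and $\ell\circ\gamma=\eps^2\ell$,
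this surface has the automorphisms
\[
\sigma=(\gamma(x,y,z),\zeta w),\qquad \tau=\sigma^3=(x,y,z,\eps w).
\]
The exceptional curves are the lines $\xi=0$ and $\eta=0$ in the planes with
coordinates $(\xi:\eta:w)$, so $\tau$ does not fix them. The only curve fixed by
$\tau$ is therefore the normalization of the plane quartic, and $k=1$.

Take first $Q=x^4+y^4+xz^3$, $\ell=z$ and $\gamma=(x,y,\eps^2z)$. The quartic is
smooth, so we are in case A. Its four points on $\ell=0$ are fixed by $\gamma$, so
$u+v\ge4$ and this is \textbf{case A1}.

Now take $\gamma=(y,z,x)$, $\ell=x+\eps y+\eps^2z$ and one of
\[
Q_1=x^3y+y^3z+z^3x,\qquad Q_2=x^2y^2+y^2z^2+z^2x^2 .
\]
On the line, parametrized by $(s+t,s+\eps t,s+\eps^2t)$, these restrict to
$3s(s^3+(1+3\eps)t^3)$ and $3s(s^3-2t^3)$, which have distinct roots. The Klein
quartic $Q_1$ is smooth, and $u+v\le3$ because $\gamma$ fixes only three points of
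$\PP^2$. This is \textbf{case A2}. The quartic $Q_2$ is the Cremona transform of a
smooth conic, hence rational, with nodes at the three coordinate points. Thus
$(k,g)=(1,0)$, which is \textbf{case C}.
\end{example}

\begin{example}[Cases B, E, F, G1, G2 and H]\label{ex2}
If $p(\eps t)=\eps p(t)$, the surface $y^2=x^3+p(t)$ has the automorphisms
\[
\sigma(x,y,t)=(\zeta x,\eps^2y,\eps t),\qquad \tau(x,y,t)=(\eps x,y,t).
\]
The curves fixed by $\tau$ are $O$, the components of $Z=\{x=0,\ y^2=p(t)\}$, and
possibly some components of singular fibers, which are rational.

For $p=t(t^9-1)$, $t^4(t^6-1)$ and $t(t^6-1)$ the curve $Z$ has geometric genus
$4$, $2$ and $3$ respectively. Since $k\ge2$, these are \textbf{cases B, E and F}.

For $p=t^4(t^3-1)$ we have $g=1$. The fiber at infinity is $\sigma$-invariant of
type $II^*$. Its dual graph has no symmetry, so $\sigma$ preserves its nine
components and $r\ge9$. This excludes D, and we are in \textbf{case H}.

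For $p=t^4(t^3-1)^2$ the curve $Z$ splits into the sections $\pm P$, where
$P=(0,t^2(t^3-1))$. So $g=0$ and $k\ge3$, which is case G. As $\sigma$ preserves
each of $O$, $P$ and $-P$, it is in \textbf{case G1}, and it commutes with $T_P$.
The section $P$ is a flex of the generic fiber, hence has order three. Thus
$(T_P\sigma)^3=\tau$. Since $T_P\sigma$ permutes $O,P,-P$ cyclically, it is in
\textbf{case G2}.
\end{example}

\begin{example}[Cases D1, D2, D3 and D4]\label{ex3}
On the surface $y^2=x^3+t^9+1$ consider
\[
\sigma_i(x,y,t)=(\eps^ix,y,\zeta t),\qquad i=0,1,2 .
\]
They have the same cube $\tau(x,y,t)=(x,y,\eps t)$, which multiplies the $2$-form
by $\eps$ and fixes the smooth fiber $\Gamma$ over $t=0$. Since $\sigma_0$ fixes
$\Gamma$, it is in \textbf{case D2}; in particular $\tau$ is in case D. At the
point $(0,1)\in\Gamma$ the derivative of $\sigma_i|_\Gamma$ is $\eps^i$. Hence
$u>0$ for $\sigma_1$, which is in \textbf{case D1}, and $v>0$ for $\sigma_2$, which
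is in \textbf{case D3}.

Finally, $\sigma_0$ permutes cyclically the sections $P_j=(-\eps^jt^3,1)$,
$j=0,1,2$. They are cut out on the generic fiber by the line $y=1$, so their sum is
zero and
\[
(T_{P_0}\sigma_0)^3=T_{P_0+P_1+P_2}\,\sigma_0^3=\tau .
\]
On $\Gamma$ the automorphism $T_{P_0}\sigma_0$ is the translation by $(0,1)$, which
has no fixed points. This is \textbf{case D4}.
\end{example}

This completes the proof of Theorem~\ref{main}.

\begin{remark}
The quartic and Weierstrass models in Examples~\ref{ex1} and~\ref{ex2}, as well as
the use of a $3$-torsion section for G2, are taken from \cite[\S3]{ACV}; see also
\cite[\S4]{AS3}, and \cite{Taki9} for cases B, E, F and H. We have only chosen
particular members and shortened the verification. Example~\ref{ex3} modifies the
example of case D2 in \cite{ACV} so that a single $\tau$ has cube roots of all four
types. Compositions with translations are used in a similar way in \cite{DK,ATS}.
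\end{remark}

\end{document}
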